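\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\planter}{\texttt{planter}}

\title{A Counting Proof that Directed Tile Assembly\\ is not Intrinsically Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The abstract Tile Assembly Model (aTAM) has a single tile set that, suitably seeded, simulates every aTAM system up to a change of scale. Hendricks, Patitz, and Rogers (FOCS 2016) proved that this fails for \emph{directed} systems, those with a unique terminal assembly: no tile set simulates all of them while itself remaining directed. Their proof uses languages of prescribed best-case and worst-case space complexity, together with bounds on the space available to computations inside a simulator.

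We give a short, self-contained proof that uses no complexity theory. Two towers carry teeth spaced like the two scales of a vernier, so their relative height decides which teeth meet. By the pigeonhole principle, the simulated towers behave identically at many different relative heights. One planarity lemma then shows that too much information must pass through a single tile. The counterexample has temperature 2 and a one-tile seed. The simulator may use any seed, scale, and temperature, and it only has to reproduce the producible assemblies, not the dynamics.
\end{abstract}

\section{Introduction}

In self-assembly, small components form a large structure through local interactions, with nobody controlling the order in which they arrive. Winfree's abstract Tile Assembly Model (aTAM) \cite{Winfree} describes such processes by square tiles that attach, one at a time, to a growing seed. The model can simulate Turing machines. Doty et al.\ \cite{IUSA} showed that it is also \emph{intrinsically universal} (IU): one fixed tile set can imitate any aTAM system, with a square block of tiles standing for each original tile.

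That simulator settles some decisions by races, and the winner of a race is recorded in the tiles. It can therefore have many terminal assemblies even when the simulated system is \emph{directed}, that is, has only one. Hendricks, Patitz, and Rogers \cite{HPR} proved this unavoidable by showing that the class of directed aTAM systems is not IU. Their theorem is sensitive to the model. Directed systems are IU in three dimensions \cite{HKPS} and under synchronous growth \cite{Sync}, and the restricted class of ``standard'' aTAM systems is IU as well \cite{BHP}. A negative result is also known for directed systems in the Planar aTAM \cite{HKPS}, a different model in which tiles cannot enter enclosed regions. For the aTAM itself we know of no proof other than the original one.

In this paper we give a simpler proof. We keep the central conflict of \cite{HPR}. To simulate two tiles that cooperate across a gap, a simulator must grow probes that nearly touch, and these probes obstruct an arm that may have to pass through the same gap with any of many tile types. The difficulty is to stop the simulator from knowing in advance what will happen in the gap. In \cite{HPR} this is done by making the answer hard to compute. That calls for four specially chosen languages, a space-efficient algorithm for following an arbitrary simulator of a zig-zag system, and reductions showing that even a short list of candidate answers is hard to find. Here the answer is easy to compute. It is encoded in the relative position of two modules, and each module is attached by a neck too narrow to tell it that position. Counting then replaces all of the complexity theory.

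Besides the conflict between probes and arms, we take from \cite{HPR} the use of a \planter{} that starts infinitely many experiments, the comparison of experiments by signatures, and the observation that growth which cuts across a probe can regrow the part it cuts off. Lemma~\ref{lem:splice} is a form of the window movie lemma of Meunier et al.\ \cite{WML}, and the extremal path in Lemma~\ref{lem:bottleneck} is modeled on the lowest crossings of percolation theory. Both lemmas are proved in full. The only outside ingredients are elementary facts about plane graphs and the standard zig-zag simulation of a Turing machine \cite{CFS}.

Section~\ref{sec:prelims} gives the definitions and Section~\ref{sec:main} states the result. Sections~\ref{sec:overviewT} and~\ref{sec:overviewS} outline the construction and the argument, and Sections~\ref{sec:T} and~\ref{sec:S} carry them out. Section~\ref{sec:tech} proves the two general lemmas.

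\section{Preliminaries}\label{sec:prelims}

\subsection{The abstract Tile Assembly Model}

A \emph{tile type} is a unit square with a \emph{glue} on each side, and a glue consists of a label and a nonnegative integer strength. A \emph{tile} is a tile type placed at a location of $\Z^2$. A \emph{configuration} is a set of tiles at distinct locations, and an \emph{assembly} is a connected configuration. Two configurations \emph{conflict} at a location if they have tiles of different types there. They \emph{agree} if they have no conflict. Adjacent tiles \emph{bind} if their abutting glues are equal, with the strength of that glue.

A \emph{tile assembly system} $(T,\sigma,\tau)$ consists of a finite set $T$ of tile types, a temperature $\tau\ge1$, and a finite seed assembly $\sigma$ that cannot be cut in two without breaking bonds of total strength at least $\tau$. A tile can \emph{attach} to a configuration if its location is empty and it binds to its neighbors with total strength at least $\tau$. An \emph{assembly sequence} starts from $\sigma$ and attaches tiles one at a time, finitely or infinitely often. Its result is \emph{producible}, and is \emph{terminal} if no tile can attach to it. The system is \emph{directed} if it has exactly one terminal assembly.

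Every producible assembly extends to a terminal one. If two producible assemblies agree, their union is producible: interleave their sequences and skip tiles already present. Hence a system is directed exactly when all its producible assemblies agree, and in that case they are closed under union.

\subsection{Simulation}

Let $\calT=(T,\sigma,\tau)$ and $\calS=(U,\sigma',\tau')$ be systems, where $\sigma$ has a tile at the origin. Let $m\ge1$. Divide the plane of $\calS$ into $m\times m$ \emph{blocks}, one for each location of $\calT$. A \emph{representation function} $R$ is a partial function from contents of a block to $T$, such that adding tiles to a block on which $R$ is defined leaves the value unchanged. In particular,
\begin{equation}\label{eq:conflict}
\text{two block contents that represent different tile types conflict,}
\end{equation}
since otherwise their union would represent both. Applying $R$ to every block of an assembly $\alpha$ gives the configuration $R^*(\alpha)$ that $\alpha$ \emph{represents}.

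The definition of ``$\calS$ simulates $\calT$'' in \cite{WML,HPR} includes the following two conditions.
\begin{itemize}
\item[(S1)] $R^*$ maps the producible assemblies of $\calS$ onto the producible assemblies of $\calT$.
\item[(S2)] If $\alpha$ is producible in $\calS$, then every nonempty block of $\alpha$ represents a tile or shares an edge with a block that does.
\end{itemize}
It also includes conditions on terminal assemblies and on dynamics. We never use these, so we omit them. By (S1), the empty block represents no tile and $\sigma'$ represents $\sigma$. By (S1) and (S2), every finite producible assembly of $\calT$ is represented by a finite producible assembly of $\calS$.

\subsection{Intrinsic Universality}

A class $\mathfrak C$ of systems is \emph{intrinsically universal} if there are a tile set $U$ and a temperature $\tau'$ such that every $\calT\in\mathfrak C$ is simulated by a system $(U,\sigma_\calT,\tau')\in\mathfrak C$, where the seed $\sigma_\calT$ and the representation function are computable from $\calT$.

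\section{Directed Systems Have No Directed Universal Simulator}\label{sec:main}

\begin{theorem}[Hendricks, Patitz, and Rogers \cite{HPR}]\label{thm:main}
The class of directed aTAM systems is not intrinsically universal.
\end{theorem}

We prove it in the following form, which assumes nothing about how the simulator's seed, temperature, scale, or representation function is chosen.

\begin{theorem}\label{thm:K}
For every $K\ge 2$ there is a directed system $\calT$, with temperature $2$ and a one-tile seed, such that every directed system satisfying \textup{(S1)} and \textup{(S2)} for $\calT$ has at least $K-1$ tile types.
\end{theorem}

Given a candidate universal tile set $U$, the choice $K=|U|+2$ yields Theorem~\ref{thm:main}. From now on $K$ is fixed, and we call $1,\dots,K$ \emph{colors}.

\section{Overview of the Directed System $\calT$}\label{sec:overviewT}

A \planter{} grows east from the seed. For every $n\ge4$ and every $s\in\{1,\dots,N\}$, where $N$ is enormous compared with $n$, it starts an \emph{instance} consisting of two towers (Figure~\ref{fig:T}). Each tower has a \emph{neck} of width $n$, and everything in the tower above the neck depends only on $n$. The effect of $s$ is to raise the right tower.

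The towers grow colored \emph{teeth} toward the column midway between them, the \emph{alley}. The teeth are grouped into \emph{sections}, one for each coloring $f$ of $\{1,\dots,N\}$. Left and right teeth are spaced slightly differently, so in each section exactly one pair is aligned, namely pair number $s$. That pair cooperates to start an \emph{arm} of color $f(s)$. The arm runs down the alley, past the teeth numbered below $s$, until it reaches a \emph{stopper}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.22cm,y=0.18cm]
\foreach \sh/\dx in {1/0,3/28}{
\begin{scope}[shift={(\dx,0)}]
\fill[black!40] (-11,-11) rectangle (11,-9);
\fill[black!20] (-5,-9)--(-5,20)--(-9,20)--(-9,-3)--(-6,-7.5)--(-6,-9)--cycle;
\fill[black!20] (5,-9)--(5,20+\sh)--(9,20+\sh)--(9,-3+\sh)--(6,-7.5+\sh)--(6,-9+\sh)--(6+\sh,-9)--cycle;
\draw[line width=3pt,black!50] (-5,0)--(0.4,0);
\foreach \jj in {1,2,3}{
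\draw[very thick,blue] (-5,6*\jj)--(-0.5,6*\jj);
\draw[very thick,blue] (5,5*\jj+\sh)--(0.5,5*\jj+\sh);
\node at (-7,6*\jj) {\scriptsize $\jj$};
\node at (7,5*\jj+\sh) {\scriptsize $\jj$};}
\draw[very thick,red,->] (0,6*\sh+0.2)--(0,0.4);
\draw[dashed] (-7.5,-8.25)--(-3.5,-8.25);
\draw[dashed] (3.5,-8.25+\sh)--(7.5,-8.25+\sh);
\node at (0,-13) {$s=\sh$};
\end{scope}}
\end{tikzpicture}
\caption{Two instances, drawn schematically with one section and $N=3$. Necks are dashed, teeth are blue, and the arm is red. The teeth numbered 1 cooperate when $s=1$. When $s=3$, an arm passes them one after the other.}
\label{fig:T}
\end{figure}

\section{Overview of the Impossibility Proof}\label{sec:overviewS}

Suppose a directed system simulates $\calT$. For large $n$ there are far more instances than possible behaviors at the necks, so some instances $s_0<s_1<\dots<s_K$ behave alike there. Choose a section with $f(s_k)=k$ for $1\le k\le K$, and consider its two teeth numbered $s_0$.

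These teeth cooperate in instance $s_0$, so the simulator's versions of them, the \emph{probes}, leave a gap of at most one location $p$. The same probes grow in instance $s_k$, where an arm of color $k$ passes first one and then the other. The arm is thin, so it can be pumped to look the same at both places. Thus arms of all $K$ colors are compatible with both probes. With fewer than $K-1$ tile types, two of these arms have the same content at $p$. A planarity argument shows that they then cannot conflict below the probes, although they represent different colors.

\section{Details of the Directed System $\calT$}\label{sec:T}

For $n\ge4$ put
\[
N=2^{2^{n^2}}\qquad\text{and}\qquad u=n!\,.
\]
The size of $N$ is needed for counting, and the divisibility of $u$ for pumping. Within an instance we number the columns so that the alley is column $0$.

\subsection{Zig-zag modules}

The \planter{} and the towers are \emph{zig-zag modules}. Such a module is a stack of rows, each with one end in a fixed column, the \emph{spine}. The rows grow alternately away from the spine and back toward it. The first tile of a row attaches to the last tile of the previous row by a strength-2 glue. Later tiles attach by two strength-1 glues, reading a state from the preceding tile and a tape symbol from the previous row. Two rows thus perform one \emph{pass} of a finite-state machine over a finite tape. The far end of the tape is marked. A pass may add a cell there, using a strength-2 glue, or drop one, by moving the mark and leaving a strength-0 glue on the old cell. This is the usual temperature-2 simulation of a Turing machine \cite{CFS}, and its tiles can attach in only one order.

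A module can also \emph{display} a word that it has computed. It shifts the word two cells toward the spine in each pass. The two letters shifted out appear as outward glues on the two spine tiles of the following turn, so the word appears along the spine, one letter per row. A blank letter $\square$ is a glue of strength $0$, as are all outward glues of the spine outside a display.

\subsection{Towers, teeth, and arms}

The left and right towers grow north, with spines in columns $-5$ and $5$ and tapes pointing away from the alley. A tower starts with the tape $1^n0^d$, read from the spine outward. It drops one $0$ per pass and then makes two idle passes over $1^n$. The horizontal line between the idle passes is its \emph{neck}. In instance $(n,s)$ the left tower has $d=0$ and the right tower has $d=su/2$, so the right neck is $su$ rows above the left neck.

Next, both towers run the same Turing machine on $1^n$. It computes two finite words on separate tracks. Each tower displays its own word and halts, so the displays begin at the same height above the respective necks. \emph{Level} $\ell$ of a tower is the row showing letter number $\ell u$, counting from $0$. Level $\ell$ of the right tower is therefore level $\ell+s$ of the left tower.

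To specify the words, list all functions $f\colon\{1,\dots,N\}\to\{1,\dots,K\}$. If $f$ is number $i\ge0$ in the list, put $b_f=2N(N+1)i$. \emph{Section} $f$ consists of
\begin{itemize}
\item a stopper at level $b_f$ of the left tower;
\item for $1\le j\le N$, a tooth $\lambda_{f,j}$ of color $f(j)$ at level $b_f+2Nj$ of the left tower;
\item for $1\le j\le N$, a tooth $\rho_{f,j}$ of color $f(j)$ at level $b_f+2Nj-j$ of the right tower.
\end{itemize}
All other letters are blank.

A \emph{stopper} is a detour in the zig-zag path. Instead of turning at the spine, the path continues to column $0$, steps up one row, and returns, carrying its state on strength-2 glues. Since $u$ is even, every level is the first row of a turn. The left tower cannot continue until the stopper is complete.

A \emph{tooth} is a line of four tiles, joined by strength-2 glues, that grows from the displayed letter to column $-1$ or $1$. The tower does not wait for it. The tip of a tooth of color $k$ shows a strength-1 glue $g_k$ to the alley.

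An \emph{arm} of color $k$ uses two tile types. Its head has $g_k$ on its west and east sides and a strength-2 glue $h_k$ on its south side. Its body type $A_k$ has $h_k$ on its north and south sides. So a head attaches between two aligned teeth of color $k$, and copies of $A_k$ then grow south until they are blocked.

\subsection{The \planter}

The \planter{} is a zig-zag module lying on its side, with its spine on top. It grows east from a single seed tile at the origin. For each pair $(n,s)$ with $n\ge4$ and $1\le s\le N$ in turn, it computes and displays
\[
\square^M\;1^n\;\square^9\;1^n0^{su/2}\;\square^M .
\]
Here $M$ is $2$ plus the greatest width that the towers reach above their necks, which the \planter{} finds by running their machine. The two nonblank parts are the initial tapes of the towers. Their end letters are marked, and in each part the letter nearest the alley has strength $2$ while the others have strength $1$. The columns under this word are the \emph{columns of the instance}. The margins keep different instances apart.

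\subsection{Directedness of $\calT$}

The stoppers and left teeth occupy distinct levels, all divisible by $2N$. In instance $(n,s)$ the tooth $\rho_{f,j}$ is $s-j$ levels above $\lambda_{f,j}$, and $|s-j|<N$. This gives the following.

\begin{observation}\label{obs:vernier}
In instance $(n,s)$, the teeth $\lambda_{f,s}$ and $\rho_{f,s}$ are aligned for every $f$. Apart from these pairs, no two teeth or stoppers start in rows less than $u$ apart. If $j<s$, then the alley, followed downward from the aligned pair of section $f$, passes $\rho_{f,j}$ after at least $2u$ rows. It passes $\lambda_{f,j}$ exactly $(s-j)u$ rows later, and it reaches the stopper more than $u$ rows after that.
\end{observation}

\begin{lemma}\label{lem:directed}
$\calT$ is directed.
\end{lemma}

\begin{proof}
As usual, unspecified glues have strength $0$, and different roles and growth directions use different labels. Then a tile can attach only through its intended input sides, and these determine its type. The \planter, towers, and teeth occupy disjoint locations. By Observation~\ref{obs:vernier}, each section has exactly one place for a head. The stopper of section $f$ is complete before $\lambda_{f,s}$ can start, and hence before that head attaches. So the arm always ends at this stopper, and nothing else uses its locations. Thus all producible assemblies agree.
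\end{proof}

We will use the following finite producible assemblies of $\calT$: enough of the \planter{} to display one instance, the two complete towers of that instance, any chosen set of its teeth, and an initial part of an arm whose two starting teeth were chosen.

\section{Details of the Impossibility Proof}\label{sec:S}

Let $\calS=(U,\sigma',\tau')$ be a directed system satisfying (S1) and (S2) for $\calT$ at scale $m$, and suppose that $|U|\le K-2$. In this section, assemblies and assembly sequences are finite, and they belong to $\calS$ unless we say otherwise. Rows and columns are those of $\calT$, so they consist of blocks. Distances between tiles are $\ell_1$ distances in the plane of $\calS$. A tile is \emph{near} a part of $\calT$ if its block corresponds to a location in that part or adjacent to it.

\subsection{Many instances look alike}

\begin{definition}
A \emph{window} is a finite horizontal segment running along tile boundaries. The locations immediately above and below it \emph{border} it. The \emph{movie} of an assembly sequence along a list of windows lists, in order of placement, the tiles that border them. It records the type of each such tile, its window, and its position relative to that window.
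\end{definition}

If $h$ locations border the windows, there are at most $(h|U|+1)^h$ movies.

Place a window on each neck of an instance, extending one block beyond the tower at both ends. The \emph{signature} of the instance is the set of movies of \emph{all} assembly sequences along this pair of windows. Here $h=4m(n+2)$, so for given $n$ there are at most $2^{2^{O(n\log n)}}$ signatures. Fix $n$ so large that $N$ exceeds $K$ times this number, and that $n$ is at least the number of movies along a single window three blocks long. We now name instances by $s$ alone. By the pigeonhole principle there are instances
\[
s_0<s_1<\dots<s_K
\]
with the same signature.

The \emph{crown} of an assembly in an instance consists of its tiles, in the columns of the instance, that lie above the right neck, or that lie above the left neck and in a column $\le2$. By (S2), the crown of a producible assembly contains no seed tile and touches the rest of the assembly only across the two neck windows.

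A crown is \emph{split} if it is partitioned into a \emph{left part} in columns $\le2$ and a \emph{right part} in columns $\ge-2$ above the right neck, with no tile of one part adjacent to a tile of the other. To \emph{move} a split crown to another instance, translate each part by the vector taking its own neck to the corresponding neck of that instance.

\begin{lemma}\label{lem:move}
Let $s,s'\in\{s_0,\dots,s_K\}$. Suppose a producible assembly has a split crown in instance $s$, and its two parts do not overlap when moved to $s'$. Then the moved parts form the crown in $s'$ of some producible assembly.
\end{lemma}

\begin{proof}
Take a sequence for the given assembly. As the signatures are equal, its movie at the necks of $s$ is also the movie of some sequence at the necks of $s'$. The moved parts lie in the region defining the crown in $s'$, so they miss all tiles of the second sequence outside its crown. By Lemma~\ref{lem:splice} they can replace that crown.
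\end{proof}

\subsection{The probes nearly touch}

Fix a function $f$ with $f(s_k)=k$ for $1\le k\le K$, and write $\lambda=\lambda_{f,s_0}$ and $\rho=\rho_{f,s_0}$. The \emph{gate} of a tooth is the block of its second tile, in column $-3$ or $3$. A crown is \emph{quiet} if it is the crown of a producible assembly and has no tile in the gate of any tooth other than $\lambda$ and $\rho$. Lemma~\ref{lem:move} takes quiet crowns to quiet crowns, because each part moves along with the gates on its own side and misses the column of the other gates.

\begin{lemma}\label{lem:probes}
Each of the instances $s_1,\dots,s_K$ has a largest quiet crown. It is split, and these $K$ crowns are moved copies of one another. Each tile of its left part $F^*$ is in a column $\le-4$, near a stopper, or near $\lambda$. Each tile of its right part $G^*$ is in a column $\ge4$ or near $\rho$.
\end{lemma}

\begin{proof}
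A quiet crown represents at most the first tile of each tooth other than $\lambda$ and $\rho$. In instance $s_k$ with $k\ge1$ it therefore represents no part of an arm. By (S2) and the emptiness of the gates, its tiles lie in the two regions described in the statement. By Observation~\ref{obs:vernier}, these regions are at distance more than $2$ in each of $s_1,\dots,s_K$. So every quiet crown in one of these instances is split, and Lemma~\ref{lem:move} moves it to a quiet crown in any other. Finally, an instance has only finitely many quiet crowns, and they are closed under union because $\calS$ is directed.
\end{proof}

The \emph{box} of a tooth consists of the blocks in columns $-3,\dots,3$ and rows $-5,\dots,5$, where the tooth is in row $0$. We identify all boxes, by translation, with one rectangle $\Omega$ of locations. The \emph{probes} are the part $F$ of $F^*$ in the box of $\lambda$ and the part $G$ of $G^*$ in the box of $\rho$, regarded as configurations in $\Omega$. Both lie in rows $-1,0,1$, with $F$ in columns $\le0$ and $G$ in columns $\ge0$. Neither has a tile in the block $(0,-1)$.

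\begin{lemma}\label{lem:touch}
$F$ and $G$ are at distance at most $2$.
\end{lemma}

\begin{proof}
Suppose not. Move $F^*$ and $G^*$ to instance $s_0$, where the boxes of $\lambda$ and $\rho$ coincide. By our assumption and the description in Lemma~\ref{lem:probes}, they are at distance more than $2$ there.

In $\calT$, grow the towers of instance $s_0$, the teeth $\lambda$ and $\rho$ only, the head between them, and one body tile. Take a sequence of $\calS$ whose result represents this assembly. By (S2) its crown is quiet throughout. It eventually places a tile in the block $(0,-1)$ of the box, so there is a first crown tile $t$ that is not a tile of $F^*\cup G^*$. Stop just after placing $t$.

The tile $t$ binds to an earlier tile, so it is adjacent to $F^*$ or $G^*$, or it borders a neck window. Assign it to the corresponding side. It is then at distance at least $2$ from the one of $F^*,G^*$ on the other side, both here and after moving to $s_1$. So the current crown is split, and Lemma~\ref{lem:move} moves it to a quiet crown in $s_1$. The moved copy of $t$ is a tile of neither $F^*$ nor $G^*$, contradicting Lemma~\ref{lem:probes}.
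\end{proof}

\subsection{Arms of every color fit both probes}

The \emph{sides} of a rectangle $\Omega$ are its four outermost lines of locations.

\begin{definition}\label{def:growth}
A \emph{growth from a side} of $\Omega$ is a configuration in $\Omega$, at distance at least $2$ from the other three sides, whose tiles are ordered so that each tile not on the given side can attach to the earlier ones. A \emph{prefix} is an initial segment in this order. A growth is \emph{closed} if no tile can attach to it within $\Omega$.

A \emph{directed family} is a set of pairwise agreeing configurations in $\Omega$ that is closed under union and under attaching a tile within $\Omega$.
\end{definition}

Since $\calS$ is directed, the restrictions of its producible assemblies to any fixed box form a directed family. Such a restriction is a growth from one side whenever it keeps distance at least $2$ from the other three, with the order inherited from an assembly sequence.

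In particular, $F$ is a growth from the left side: in instance $s_1$ it is the restriction of the largest quiet crown to the box of $\lambda$. That box contains no gate of another tooth, so attaching a tile within it would give a larger quiet crown. Hence $F$ is closed. Likewise $G$ is a closed growth from the right side.

\begin{lemma}\label{lem:arms}
For each color $k$ there is a growth $a_k$ from the top side of $\Omega$ such that
\begin{enumerate}
\item the block $(0,-2)$ of $a_k$ represents $A_k$;
\item $a_k$ agrees with $G$;
\item some directed family contains $F$ and all prefixes of $a_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in instance $s_k$. In $\calT$, grow the towers, the teeth $\lambda_{f,s_k}$ and $\rho_{f,s_k}$ only, and their arm down to row $-2$ of the box of $\rho$. This arm has color $f(s_k)=k$. Take a sequence of $\calS$ whose result represents this assembly, and let $a_k$ be its restriction to the box of $\rho$. By (S2), $a_k$ lies in columns $-1,0,1$ and rows $\ge-3$, so it is a growth from the top side. Property 1 is immediate. Property 2 holds because $G$ also occurs in this box in a producible assembly.

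For property 3 we lengthen the arm. Put windows across columns $-1,0,1$ on $n+1$ consecutive row boundaries just above the box. Observation~\ref{obs:vernier} leaves room for them well below the head. By (S2), the part of the simulated arm below any of them touches the rest of the assembly only across that window. By the choice of $n$, two of the windows have the same movie. Call the upper one $w$, and let the other be $e$ rows lower, where $1\le e\le n$. Let $X$ be the part of the simulated arm below $w$.

By Lemma~\ref{lem:splice} we may replace the part below the lower window by $X$, shifted down $e$ rows and placed in its original order. Inside this copy of $X$, the window $2e$ rows below $w$ again has the same movie as $w$, so the replacement can be repeated. Since $e$ divides $u=n!$, we can repeat it until $X$ has been shifted by exactly $(s_k-s_0)u$ rows. By Observation~\ref{obs:vernier} and (S2), no other tile is in the way or adjacent to the shifted copies, except across their windows. The resulting sequence builds exactly $a_k$, in the same order, in the box of $\lambda$. The restrictions of all producible assemblies to that box form the required family.
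\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
The system $\calT$ is directed by Lemma~\ref{lem:directed}. Let $\calS$ be as above. The probes are closed growths at distance at most $2$, so Lemma~\ref{lem:bottleneck} supplies a location $p$. This location has at most $|U|+1<K$ possible contents, counting the empty one. Hence there are colors $k\ne l$ such that $a_k$ and $a_l$ have the same content at $p$. By Lemmas~\ref{lem:arms} and~\ref{lem:bottleneck}, they have no conflict in the block $(0,-2)$, which lies below both probes. But this block represents $A_k$ in one and $A_l$ in the other, contradicting~\eqref{eq:conflict}.
\end{proof}

\section{Technical Lemmas}\label{sec:tech}

The two lemmas of this section hold for any tile set and temperature, and do not depend on $\calT$.

\subsection{Splicing assembly sequences}

The first is the window movie lemma of \cite{WML}, in a form that lets separate pieces be translated by different vectors.

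\begin{lemma}\label{lem:splice}
Let two finite assembly sequences of one system have the same movie, the first along windows $w_1,\dots,w_r$ and the second along $w_1+v_1,\dots,w_r+v_r$. Partition their results as $X\cup X'$ and $Y\cup Y'$, with the seed in $X'$ and in $Y'$. Assume the following.
\begin{enumerate}
\item $X$ touches $X'$, and $Y$ touches $Y'$, only across the respective windows.
\item Of the bordering tiles, $X$ and $Y$ both contain exactly those above the windows, or both contain exactly those below.
\item $X$ is partitioned into pairwise nonadjacent pieces $X_1,\dots,X_r$, where $X_i$ contains the tiles of $X$ bordering $w_i$.
\item No two of $Y',X_1+v_1,\dots,X_r+v_r$ overlap.
\end{enumerate}
Then $Y'\cup\bigcup_i(X_i+v_i)$ is produced by a sequence in which the tiles coming from $X$ keep their order.
\end{lemma}

\begin{proof}
List the tiles of $Y'$ in the order of the second sequence, and the translated tiles of $X$ in the order of the first. Start with the seed and go through the common movie. Each entry belongs to one of the two lists; place the tiles of that list up to and including this entry. At the end, place the remaining tiles of both lists.

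Each tile finds its location empty, by assumption 4. It also finds every neighbor to which it originally attached. Neighbors in its own list are present because the list keeps its order and adjacent tiles receive the same translation. Neighbors across a window are present because the bordering tiles appear in the order of the movie.
\end{proof}

\subsection{Growth through a bottleneck}

The second lemma says that a single location controls what can pass between two probes. This needs proof because an arm may run \emph{through} the locations of a probe, by placing the same tiles that the probe would place.

\begin{lemma}\label{lem:bottleneck}
Let $F$ and $G$ be closed growths from the left and right sides of a rectangle $\Omega$, at distance at most $2$ from each other. Then there is a location $p$ with the following property. Let $a$ and $b$ be growths from the top side such that
\begin{enumerate}
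\item[(i)] $a$ and $b$ each agree with $G$;
\item[(ii)] for each $c\in\{a,b\}$, some directed family $\mathcal P_c$ contains $F$ and all prefixes of $c$;
\item[(iii)] $a$ and $b$ have the same tile at $p$, or both have none.
\end{enumerate}
Then $a$ and $b$ have no conflict at any location lower than all tiles of $F$ and $G$.
\end{lemma}

\begin{proof}
We regard $\Omega$ as the real rectangle spanned by its locations. Paths are lattice paths, drawn with unit segments. A location or path is \emph{in} a configuration if the configuration has tiles there. Every tile of a growth is joined to the growth's side by a path in the growth.

\medskip\noindent\emph{Step 1: the choice of $p$.}
Join adjacent locations of $G$ by edges and add the boundary of $\Omega$. This is a connected plane graph, and one inner face $O$ is incident with the whole of the left, top, and bottom sides. A \emph{fence} is a simple path $v_0,\dots,v_r$ from the left side to $G$ that lies in $O$ apart from its ends and has $v_0,\dots,v_{r-2}$ in $F$. A fence exists: follow $F$ from the left side, reach $G$ in at most two more steps, and take a shortest such route.

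A fence divides $O$ into two faces, both incident with each of its edges. It can be continued through $G$ to the right side, so the top and bottom sides are incident with different faces. Call these the \emph{upper} and \emph{lower} face. Choose a fence whose upper face is maximal under inclusion, and let $p=v_{r-1}$.

A location is \emph{low} if it is in the lower face, and \emph{high} if it is in the upper face or on the top side. Since $p$ has two distinct neighbors in $F\cup G$, the fence goes no lower than $F\cup G$ does. So it suffices to show that $a$ and $b$ have no low conflict. Note that by (i) and (ii), each of $a$ and $b$ agrees with both $F$ and $G$.

\medskip\noindent\emph{Step 2: every conflict of $a$ and $b$ is high or low.}
A conflict is not in $F$ or $G$, and by (iii) it is not at $p$. So it is not on the fence. A tile of $a$ that is neither in $G$ nor on the top side has an earlier neighbor outside $G$, since otherwise it could attach to the closed growth $G$. Following such neighbors joins any conflict to the top side by a path avoiding $G$. Hence the conflict is in $O$ or on the top side.

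\medskip\noindent\emph{Step 3: each $c\in\{a,b\}$ places a tile at $p$ before it places any low tile outside $F$.}
Let $F_0$ be the set of locations joined to the left side by a path in $F$ that avoids $G$. It contains $v_0,\dots,v_{r-2}$. Let $q$ be the first low location outside $F_0$ that $c$ fills, if there is one, and suppose $p$ has not been filled earlier. Every neighbor of $q$ that $c$ filled earlier is low, on the fence, or in $G$, and is therefore in $F_0$ or $G$. These neighbors are not all in $G$, because $G$ is closed. Nor are they all in $F_0$: since $F$ is closed, $q$ would then be in $F$ and hence in $F_0$. So $q$ is adjacent to both $F_0$ and $G$.

Start at a neighbor of $q$ in $G$ and step to $q$. Follow a simple path in $F_0$ toward the left side until it first meets that side or the old fence. In the latter case, continue back along the old fence to $v_0$. Reversed, this is a new fence. It avoids the old upper face, so the new upper face contains the old one. It also omits the edge $pv_r$. The midpoint of that edge is in $O$ and on the boundary of the old upper face, so it lies in the new upper face. This contradicts maximality.

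\medskip\noindent\emph{Step 4: a crossing on which one growth supplies the tiles of the other.}
Suppose there is a low conflict. Let $a'$ and $b'$ be the longest prefixes of $a$ and $b$ that have no tile at a low conflict. By Step 3 and (iii), both have a tile at $p$, and it is the same tile.

Say that a location of $G$ is \emph{cut off} by $a'$ if every path in $G$ from it to the right side meets $a'$. Let $a^+$ consist of $a'$ and all tiles of $G$ cut off by $a'$. We claim that $a^+\in\mathcal P_a$. A cut-off location outside $a'$ is not on the right side, and all its neighbors in $G$ are also cut off. As $a'$ agrees with $G$, the missing cut-off tiles can therefore attach to $a'$ one at a time, in the order of $G$. This proves the claim. Define $b^+\in\mathcal P_b$ in the same way.

Follow a path in $G$ from $v_r$ to the right side. Its last location is in neither $a^+$ nor $b^+$, so it has a first location $z$ that is not in both. By symmetry, assume that $z$ is not in $a^+$. Then $z$ is not cut off by $a'$, and we can replace the rest of the path by a path in $G$ from $z$ to the right side that avoids $a'$. Together with the fence, this gives a walk $W$ from the left side to the right side. Put $B=b^+\cup F$, which belongs to $\mathcal P_b$. Then
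\begin{equation}\label{eq:wall}
\text{every tile of $a'$ on $W$ is a tile of $B$.}
\end{equation}
Indeed, before $p$ such a tile is a tile of $F$. At $p$ it is a tile of $b'$. After $p$ and before $z$ it is a tile of $G$ that belongs to $b^+$. From $z$ on there are none.

\medskip\noindent\emph{Step 5: replaying $a$ below the crossing.}
Let $D$ be the set of locations joined to the bottom side by a curve in $\Omega$ that avoids $W$. The walk $W$ separates the top side from the bottom side and avoids the upper and lower faces. So $D$ contains every low location and no high one.

Let $t$ be the tile of $a$ that follows $a'$. It lies at a low conflict, hence in $D$. Starting from $B$, place the tiles of $a'\cup\{t\}$ that lie in $D$, in the order of $a$, skipping those already present.

None of them finds a different tile in its location. For $B$ consists of tiles of $F$, $G$, and $b'$; the growth $a$ agrees with $F$ and $G$; and every conflict of $a$ with $b'$ is high, by Step 2 and the choice of $b'$. Each of them also binds strongly enough. It is not on the top side, and each of its earlier neighbors in $a$ is either in $D$, and so already placed, or on $W$, and so present by~\eqref{eq:wall}.

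We obtain a member of $\mathcal P_b$ that contains $t$. It conflicts with $b\in\mathcal P_b$, which is impossible in a directed family.
\end{proof}

\end{document}
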